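\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Sg}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\law}{\mathcal L}
\newcommand{\mE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\allowdisplaybreaks

\n
{\bf \large Unimodality of index $4d$ for all selfdecomposable distributions on $\rd$}

\vskip 8mm
\n
\begin{center}
Claude\\
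Autonomous unpublished manuscript
\end{center}
{\bf Abstract}
Many classes of infinitely divisible distributions on $\rd$ are ranges of
stochastic integral mappings, and their L\'evy measures are well understood.
Much less is known about the shape of the distributions themselves.
Selfdecomposable distributions are known to be unimodal when $d=1$ and when
they are symmetric. We prove that every selfdecomposable distribution on $\rd$
is $4d$-unimodal in the sense of Olshen and Savage. No symmetry, moment or
regularity condition is imposed, and the order $d$ of the index is optimal.
We deduce a Harnack inequality of Li--Yau type for all nondegenerate stable
processes. Finally, we show that no such theorem holds in the
Goldie--Steutel--Bondesson class, and that lowering the index to $(1+o(1))d$
would imply the logarithmic Brunn--Minkowski inequality.

\vskip 8mm
%%%%%%%%%%%%%%%%% Section 1 %%%%%%%%%%%%%%%%%
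\section{Introduction}

We write $\law(X)$ for the distribution of a random vector $X$, $I(\rd)$ for
the infinitely divisible distributions on $\rd$, and $I_{\log}(\rd)$ for those
with a finite logarithmic moment. A distribution $\mu\in I(\rd)$ has
characteristic function $e^{C_\mu(z)}$, Gaussian covariance matrix $A$ and
L\'evy measure $\nu$, and $\{X_t^{(\mu)}\}$ is a L\'evy process with law $\mu$
at time $1$. For symmetric matrices, $A\preceq A'$ means that $A'-A$ is
nonnegative definite.

We study the following property, introduced by Olshen and Savage \cite{OS70}.

\begin{defn}
($\bt$-unimodality, $\bt>0$.) A distribution $\mu$ on $\rd$ is
\emph{$\bt$-unimodal} about $m\in\rd$ if
\begin{equation}\label{eq-def}
\mu(m+sD)\ge s^{\bt}\mu(m+D),\qquad 0<s<1,\quad D\in\mathcal B(\rd).
\end{equation}
We call $\bt$ the index and $m$ a center.
\end{defn}

By \cite{OS70}, this holds if and only if $\mu=\law(m+U^{1/\bt}Y)$ with $U$
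uniform on $(0,1)$ and independent of the random vector $Y$. If $\mu$ has a
density $f$, then \eqref{eq-def} says that
$f(m+sx)\ge s^{\bt-d}f(m+x)$ for almost all $x$. The case $\bt=d$ is called
star unimodality, and for $d=1$ it is the usual unimodality.

Three families of classes will appear.

\vskip 2mm\n
(1) Class $L(\rd)$ (the selfdecomposable distributions). It consists of the
limit laws of normalized sums of independent, asymptotically negligible random
vectors, and it contains all stable laws. We have
$L(\rd)=\Phi(I_{\log}(\rd))$, where
\begin{equation}\label{eq-Phi}
\Phi(\mu)=\law\Big(\int_0^\infty e^{-t}dX_t^{(\mu)}\Big),\qquad
C_{\Phi(\mu)}(z)=\int_0^1C_\mu(rz)\frac{dr}{r}
\end{equation}
(see \cite{JV83} and \cite[Section 17]{S99}).

\vskip 2mm\n
(2) Classes $E_\al(\rd)$, $\al>0$. These were introduced by Aoyama, Lindner and
Maejima \cite{ALM09}, and are the ranges of the mappings
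$\mE_\al(\mu)=\law\big(\int_0^1(\log t^{-1})^{1/\al}dX_t^{(\mu)}\big)$.
The class $E_1(\rd)$ is the Goldie--Steutel--Bondesson class \cite{BNMS06}.

\vskip 2mm\n
(3) Classes $N_\al(\rd)=(\Phi\circ\mE_\al)(I_{\log}(\rd))$, $\al>0$. They lie in
$L(\rd)$, and $N_1(\rd)$ is the Thorin class $T(\rd)$. Iterating
$\Phi\circ\mE_\al$ gives subclasses which decrease to the closure of the stable
laws \cite{ALM09}.

\vskip 2mm
The papers \cite{ALM09,BNMS06} describe these classes through the radial
components of L\'evy measures. We ask what this radial structure implies for
the distributions.

\begin{rem}
Yamazato \cite{Y78} proved that every member of $L(\R^1)$ is unimodal. For
$d\ge2$, Kanter \cite{K77} treated symmetric stable laws and Wolfe \cite{W78}
all symmetric members of $L(\rd)$; these are star unimodal. It is a
long-standing question whether the non-symmetric members, or even the
non-symmetric stable laws, are unimodal in some sense. For background see
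\cite{DJ88}, \cite[Chapter 10]{S99} and \cite{Wa01}. There is one classical
general fact. If $\mu$ is compound Poisson with total mass $\lambda$ and jump
$J$, then a random vector $X$ with law $\Phi(\mu)$ has the same law as
$U^{1/\lambda}(X+J)$, the three variables being independent \cite{V79}. So
$\Phi(\mu)$ is $\lambda$-unimodal. This index is not bounded in terms of $d$,
and the argument gives nothing for stable laws.
\end{rem}

Our main result is the following.

\begin{thm}\label{thm-main}
Every distribution in $L(\rd)$ is $4d$-unimodal.
\end{thm}

It applies in particular to all the classes $N_\al(\rd)$ and to every stable
law, whatever its index and spectral measure. To our knowledge it is the first
unimodality theorem valid on the whole of $L(\rd)$ for $d\ge2$. No index smaller
than $d$ is possible. We do not reach the index $d$ itself, so
Theorem~\ref{thm-main} does not exclude densities with several local maxima.

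The proof is an integration by parts in the sizes of the jumps, as in Bismut's
calculus \cite{B83}. The weight in such a formula contains the inverse of a
random matrix and is usually estimated in the mean. Here we need a lower bound
that holds for every configuration of jumps. Two devices give it. First, large
jumps are discounted by means of a matrix equation which is known from robust
statistics \cite{M76}; compare also the row reweighting in \cite{C15}. Second,
we add a motion of the jumps which leaves their sum unchanged. It is modelled
on the gradient of Vaidya's volumetric barrier \cite{Va96}.

Section 2 contains two lemmas. In Section 3 we prove Theorem~\ref{thm-main},
together with a version that gives an explicit ellipsoid of centers. Section 4
applies this to stable processes. In Section 5 we study the least possible
index. We show that the theorem fails in every $E_\al$, and that the index $d$
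would imply the logarithmic Brunn--Minkowski inequality.

%%%%%%%%%%%%%%%%% Section 2 %%%%%%%%%%%%%%%%%
\section{Some properties of $\bt$-unimodality and a truncation of jumps}

The first lemma is standard; we include the short proof.

\begin{lem}\label{lem-crit}
$(i)$ $\law(X)$ is $\bt$-unimodal about $m$ if and only if
\begin{equation}\label{eq-crit}
E\big[\bt\ph(X)+\la X-m,\nabla\ph(X)\ra\big]\ge0
\quad\text{for all nonnegative }\ph\in C_c^\infty(\rd).
\end{equation}
In particular, the set of centers is closed and convex.\\
$(ii)$ Let $\mu_n$ be $\bt_n$-unimodal about $m_n$. If $\mu_n\to\mu$ weakly and
$\bt_n\to\bt\in(0,\infty)$, then $\{m_n\}$ is bounded, and $\mu$ is
$\bt$-unimodal about each of its limit points.
\end{lem}

\begin{proof}
(i) Put $\ph_s(x)=\ph(m+s(x-m))$. Condition \eqref{eq-def} means that
$s^\bt E\ph_s(X)$ is nondecreasing in $s>0$ for every nonnegative
$\ph\in C_c^\infty(\rd)$. The derivative of this function is $s^{\bt-1}$ times
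the left side of \eqref{eq-crit} for $\ph_s$.

(ii) Let $\law(X)=\mu$. Suppose that $|m_n|\to\infty$ and $m_n/|m_n|\to e$ along
a subsequence. Dividing \eqref{eq-crit} by $|m_n|$ gives
$E\la e,\nabla\ph(X)\ra\le0$ for all nonnegative $\ph\in C_c^\infty(\rd)$. Then
$E\ph(X+te)$ is nonincreasing in $t$ and tends to $0$ as $t\to-\infty$. So
$E\ph(X)=0$ for all $\ph$, which is impossible. Hence $\{m_n\}$ is bounded, and
we can pass to the limit in \eqref{eq-crit}.
\end{proof}

Let $\ell>0$. For a positive definite matrix $\Sg$, put
\[
\ka_\Sg(x)=1\wedge\big(\ell\la x,\Sg^{-1}x\ra\big)^{-1/2}.
\]
Given $A$ and a L\'evy measure $\nu$, we consider the equation
\begin{equation}\label{eq-Sigma}
\Sg=A+\int_{\rd}\ka_\Sg(x)^2\,xx^{\top}\nu(dx).
\end{equation}

\begin{lem}\label{lem-Sigma}
$(i)$ Suppose that every unit vector $e$ satisfies $\la e,Ae\ra>0$ or
$\int\la e,x/|x|\ra^2\nu(dx)=\infty$. Then \eqref{eq-Sigma} has a positive
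definite solution.\\
$(ii)$ If $\Sg$ is a positive definite solution and $\ka=\ka_\Sg$, then
\[
\ell\,\ka(x)^2xx^{\top}\preceq\Sg\quad(x\in\rd),\qquad
\int_{\rd}(1-\ka)\,d\nu\le\ell d .
\]
\end{lem}

\begin{proof}
(i) Let $\Lambda(\Sg)$ be the right side of \eqref{eq-Sigma}. The mapping
$\Lambda$ is continuous and preserves the order $\preceq$. For $\eta>0$ and
$|e|=1$,
\[
\eta^{-1}\la e,\Lambda(\eta I)e\ra=\eta^{-1}\la e,Ae\ra
+\int_{\rd}\big(\eta^{-1}|x|^2\wedge\ell^{-1}\big)\la e,x/|x|\ra^2\nu(dx).
\]
This is monotone in $\eta$. It tends to $\infty$ as $\eta\downarrow0$ and to $0$
as $\eta\to\infty$, uniformly in $e$ by Dini's theorem. So there are
$\eta_0<\eta_1$ with $\eta_0I\preceq\Lambda(\eta_0I)$ and
$\Lambda(\eta_1I)\preceq\eta_1I$. The iterates $\Lambda^k(\eta_0I)$ increase and
are bounded by $\eta_1I$. Their limit is a solution.

(ii) The first assertion restates $\ell\ka(x)^2\la x,\Sg^{-1}x\ra\le1$, where
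equality holds if $\ka(x)<1$. Multiply \eqref{eq-Sigma} by $\Sg^{-1}$ and take
the trace. This gives
\[
d\ge\int\ka(x)^2\la x,\Sg^{-1}x\ra\,\nu(dx)\ge\ell^{-1}\nu(\{\ka<1\}).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%% Section 3 %%%%%%%%%%%%%%%%%
\section{Unimodality of the distributions in the range of $\Phi$}

We shall prove the following explicit form of Theorem~\ref{thm-main}.

\begin{thm}\label{thm-expl}
Let $\mu\in I_{\log}(\rd)$ have Gaussian covariance matrix $A$ and L\'evy
measure $\nu$. Let $\Sg$ be a positive definite solution of \eqref{eq-Sigma},
put $\ka=\ka_\Sg$, and define $m\in\rd$ by
\[
C_\mu(z)=-\tfrac12\la z,Az\ra+{\rm i}\la m,z\ra
+\int_{\rd}\big(e^{{\rm i}\la z,x\ra}-1-{\rm i}\ka(x)\la z,x\ra\big)\nu(dx).
\]
$(i)$ If $\ell=7/3$, then $\Phi(\mu)$ is $4d$-unimodal about $m$.\\
$(ii)$ If $\ell=10/3$, then $\Phi(\mu)$ is $5d$-unimodal about $m+y$ for every
$y$ with $|\Sg^{-1/2}y|\le1/3$.
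\end{thm}

The main work is in the next proposition.

\begin{prop}\label{prop-key}
Let $A$ be positive definite, $\nu$ a finite measure with compact support, and
$\ka:\rd\to[0,1]$ a Borel function. Let $\Sg$ be a symmetric matrix with
\begin{equation}\label{eq-hyp}
\ell\,\ka(x)^2xx^{\top}\preceq\Sg\preceq A+\int_{\rd}\ka(x')^2x'x'^{\top}\nu(dx'),
\qquad x\in\rd .
\end{equation}
Let $\{(r_i,x_i)\}$ be a Poisson point process on $(0,1)\times\rd$ with
intensity $r^{-1}dr\,\nu(dx)$, and let $Z$ be an independent centered Gaussian
vector with covariance matrix $A/2$. Put
\begin{equation}\label{eq-Y}
Y=Z+\sum_ir_ix_i-\int_{\rd}\ka(x)x\,\nu(dx).
\end{equation}
Suppose that either
\[
{\rm (a)}\ \ \ell=7/3\ \text{ and }\ y=0,\qquad\text{or}\qquad
{\rm (b)}\ \ \ell=10/3\ \text{ and }\ 9yy^{\top}\preceq\Sg .
\]
Then $\law(Y)$ is $\bt$-unimodal about $y$, where
$\bt=\frac53d+\int(1-\ka)\,d\nu$.
\end{prop}

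\begin{proof}
\emph{Step 1} (A motion of the jumps). Put $\ka_i=\ka(x_i)$ and
$p_i=\ka_ir_i(1-r_i)$, and define
\begin{align*}
H&=\tfrac12A+\sum_ip_ix_ix_i^{\top},&
W&=Z+\sum_i\ka_ir_ix_i-\int\ka(x)x\,\nu(dx),\\
u(x)&=\ka(x)\la x,H^{-1}x\ra,&
b&=\sum_ip_i(1-r_i)u(x_i)x_i,\\
w&=H^{-1}\big(W-y+\tfrac13b\big).&&
\end{align*}
We abbreviate $u_i=u(x_i)$, $t_i=\la x_i,w\ra$ and
$G_{ij}=\la x_i,H^{-1}x_j\ra$, so that $u_i=\ka_iG_{ii}$. Let
\begin{equation}\label{eq-v}
v(r,x)=1-\ka(x)+\ka(x)(1-r)\la x,w\ra-\tfrac13\ka(x)(1-r)^2u(x)
\end{equation}
and $v_i=v(r_i,x_i)$. Then
\begin{equation}\label{eq-sum}
\tfrac12Aw+\sum_ir_iv_ix_i=Hw-\tfrac13b+\sum_i(1-\ka_i)r_ix_i=Y-y .
\end{equation}

\emph{Step 2} (Integration by parts). Fix a nonnegative
$\ph\in C_c^\infty(\rd)$ and put $F=\ph(Y)$. Let $\partial_i$ be the total
derivative with respect to $r_i$. By \eqref{eq-sum},
\[
\la Y-y,\nabla\ph(Y)\ra=\la\tfrac12Aw,\nabla_ZF\ra+\sum_ir_iv_i\,\partial_iF .
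\]
Since $H\succeq A/2$ and the $x_i$ are bounded, $w$, $v_i$, $\partial_iv_i$ and
$\partial_iF$ are bounded, uniformly in $i$, by a polynomial in $|Z|$ and
$\sum_jr_j$. These two variables have all moments, so every sum and expectation
below converges absolutely.

The vector $w$ is affine in $Z$ with derivative $H^{-1}$. Gaussian integration
by parts therefore gives
\[
E\la\tfrac12Aw,\nabla_ZF\ra=E\big[F\big(\la Z,w\ra-\tfrac12\tr(AH^{-1})\big)\big].
\]
Let $F^{r,x}$ and $v^{r,x}$ be the values of $F$ and $v(r,x)$ after the point
$(r,x)$ is added to the process. They are smooth in $r\in[0,1]$. We apply the
Mecke formula \cite[Theorem 4.1]{LP17}, integrate by parts in $r$, and apply the
Mecke formula again:
\begin{align*}
E\sum_ir_iv_i\,\partial_iF
&=E\int\nu(dx)\int_0^1v^{r,x}\,\partial_rF^{r,x}\,dr\\
&=E\int\big(v^{1,x}F^{1,x}-v^{0,x}F^{0,x}\big)\nu(dx)
-E\Big[F\sum_ir_i\,\partial_iv_i\Big].
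\end{align*}
Here $v^{1,x}=1-\ka(x)\ge0$. A point with $r=0$ changes nothing, so
$v^{0,x}F^{0,x}=v(0,x)F$. Hence $E\la Y-y,\nabla\ph(Y)\ra\ge E[F\Delta]$, where
\begin{equation}\label{eq-Delta}
\Delta=\la Z,w\ra-\tfrac12\tr(AH^{-1})-\int v(0,x)\,\nu(dx)-\sum_ir_i\,\partial_iv_i .
\end{equation}
By Lemma~\ref{lem-crit}, it is enough to show that $\Delta\ge-\bt$.

\emph{Step 3} (Computation of $\Delta$). We have $\partial_iW=\ka_ix_i$ and
$\partial_iH=\ka_i(1-2r_i)x_ix_i^{\top}$. It follows that
\begin{align*}
\partial_iu_j&=-\ka_i\ka_j(1-2r_i)G_{ij}^2,\\
\partial_ib&=\ka_i(1-r_i)(1-3r_i)u_ix_i
-\ka_i(1-2r_i)\sum_jp_j\ka_j(1-r_j)G_{ij}^2x_j,\\
H\partial_iw&=\ka_ix_i-\ka_i(1-2r_i)t_ix_i+\tfrac13\partial_ib .
\end{align*}
Consequently $\partial_iu_i=-(1-2r_i)u_i^2$ and
\begin{align*}
\la x_i,\partial_iw\ra={}&u_i-(1-2r_i)u_it_i+\tfrac13(1-r_i)(1-3r_i)u_i^2\\
&-\tfrac13\ka_i(1-2r_i)\sum_jp_j\ka_j(1-r_j)G_{ij}^3 .
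\end{align*}
By \eqref{eq-v},
\[
r_i\partial_iv_i=-\ka_ir_it_i+\tfrac23p_iu_i+p_i\la x_i,\partial_iw\ra
-\tfrac13p_i(1-r_i)\partial_iu_i .
\]
For bounded functions $f,g$ on $(0,1)$, write
\[
q(f,g)=\sum_{i,j}p_ip_j\ka_i\ka_jf(r_i)g(r_j)G_{ij}^3 .
\]
Summing over $i$, we obtain
\begin{align*}
\sum_ir_i\partial_iv_i={}&-\sum_i\ka_ir_it_i+\tfrac53\sum_ip_iu_i
-\sum_ip_i(1-2r_i)u_it_i\\
&+\tfrac13\sum_ip_i(1-r_i)(2-5r_i)u_i^2-\tfrac13q(1-2r,1-r).
\end{align*}
We insert this in \eqref{eq-Delta} and use
\[
\la Z,w\ra+\sum_i\ka_ir_it_i-\int\ka(x)\la x,w\ra\nu(dx)=\la W,w\ra
\]
and
\[
\la W,w\ra=\la w,Hw\ra+\la y,w\ra-\tfrac13\sum_ip_i(1-r_i)u_it_i .
\]
The result is $\Delta=-\int(1-\ka)\,d\nu+\Delta_1+\Delta_2$, where
\begin{align*}
\Delta_1={}&\tfrac13\int\ka(x)^2\la x,H^{-1}x\ra\nu(dx)
-\tfrac12\tr(AH^{-1})-\tfrac53\sum_ip_iu_i,\\
\Delta_2={}&\la w,Hw\ra+\la y,w\ra+\tfrac13\sum_ip_i(2-5r_i)u_it_i\\
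&-\tfrac13\sum_ip_i(1-r_i)(2-5r_i)u_i^2+\tfrac13q(1-2r,1-r).
\end{align*}

\emph{Step 4} (Estimates). Put $\tau=\tr(H^{-1}\Sg)\ge0$. Since
\[
\sum_ip_iu_i\le\sum_ip_iG_{ii}=d-\tfrac12\tr(AH^{-1}),
\]
the second inequality in \eqref{eq-hyp} gives
\begin{equation}\label{eq-D1}
\Delta_1\ge-\tfrac53d+\tfrac13\tr(AH^{-1})
+\tfrac13\int\ka(x)^2\la x,H^{-1}x\ra\nu(dx)\ge-\tfrac53d+\tfrac13\tau .
\end{equation}
Next, $u_i=\la\ka_ix_i,H^{-1}x_i\ra$. So the first inequality in \eqref{eq-hyp}
gives $\ell u_i^2\le\la H^{-1}x_i,\Sg H^{-1}x_i\ra$. Since
$\sum_ip_ix_ix_i^{\top}\preceq H$, we get
\begin{equation}\label{eq-Q}
\sum_ip_iu_i^2\le\tau/\ell .
\end{equation}

The form $q$ is nonnegative definite, because $G_{ij}^3$ is the inner product
of the third tensor powers of $H^{-1/2}x_i$ and $H^{-1/2}x_j$. Thus
$q(f,g)\ge-\frac14q(f-g,f-g)$. Moreover,
\[
\ka_i\ka_jr_ir_j|G_{ij}|\le\tfrac12\big(\ka_i^2r_i^2G_{ii}+\ka_j^2r_j^2G_{jj}\big),
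\qquad \sum_jp_jG_{ij}^2\le G_{ii}.
\]
Hence
\begin{equation}\label{eq-q}
q(1-2r,1-r)\ge-\tfrac14q(r,r)\ge-\tfrac14\sum_ip_ir_i^2u_i^2 .
\end{equation}

Let $(\theta,c)=(1,0)$ in case (a) and $(\theta,c)=(\frac12,\frac1{18})$ in case
(b). Then
\begin{equation}\label{eq-w}
\la w,Hw\ra+\la y,w\ra\ge\theta\sum_ip_it_i^2-c\tau .
\end{equation}
Indeed, $\la w,Hw\ra\ge\sum_ip_it_i^2$, and in case (b) we have
\[
\tfrac12\la w,Hw\ra+\la y,w\ra\ge-\tfrac12\la y,H^{-1}y\ra\ge-\tau/18 .
\]
Use \eqref{eq-q} and \eqref{eq-w} in $\Delta_2$ and minimize over each $t_i$.
This gives $\Delta_2\ge-c\tau-\sum_ip_iK(r_i)u_i^2$, where
\[
K(r)=\frac{(2-5r)^2}{36\,\theta}+\frac{(1-r)(2-5r)}{3}+\frac{r^2}{12}.
\]
The function $K$ is convex. Its values at $r=0$ and $r=1$ are $\frac79$ and
$\frac13$ in case (a), and $\frac89$ and $\frac7{12}$ in case (b). So
$K\le K(0)$ on $[0,1]$. By \eqref{eq-D1} and \eqref{eq-Q},
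\[
\Delta_1+\Delta_2\ge-\tfrac53d+\Big(\frac13-c-\frac{K(0)}{\ell}\Big)\tau .
\]
The coefficient of $\tau$ is $0$ in case (a) and $\frac1{90}$ in case (b).
Therefore $\Delta\ge-\bt$.
\end{proof}

\n{\it Proof of Theorem \ref{thm-expl}.}
Let $\nu_n$ be the restriction of $\nu$ to $\{n^{-1}\le|x|\le n\}$, and put
\[
A_n=A+\eta_nI,\qquad
\eta_n=n^{-1}+\int\ka(x)^2|x|^2(\nu-\nu_n)(dx).
\]
Then $\eta_n\to0$. By \eqref{eq-Sigma} and Lemma~\ref{lem-Sigma}\,(ii),
condition \eqref{eq-hyp} holds for $A_n$, $\nu_n$, $\ka$ and $\Sg$, and
$\int(1-\ka)\,d\nu_n\le\ell d$. Let $Y_n$ be the corresponding vector
\eqref{eq-Y}. By Proposition~\ref{prop-key}, $\law(Y_n)$ is
$(\ell+\frac53)d$-unimodal about $0$ in case (i), and about $y$ in case (ii).
Its cumulant function is
\[
-\tfrac14\la z,A_nz\ra+\int\nu_n(dx)\int_0^1
\big(e^{{\rm i}r\la z,x\ra}-1-{\rm i}r\ka(x)\la z,x\ra\big)\frac{dr}r .
\]
Since $\ka=1$ near $0$ and $\ka(x)x$ is bounded, the inner integral is
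$O(|x|^2)$ near $0$ and $O(\log|x|)$ at infinity. By \eqref{eq-Phi} and
dominated convergence, $\law(m+Y_n)\to\Phi(\mu)$. Now apply
Lemma~\ref{lem-crit}\,(ii). \qed

\vskip 3mm
\n{\it Proof of Theorem \ref{thm-main}.}
Write the given distribution as $\Phi(\mu)$, and let $\mu_n$ be the convolution
of $\mu$ with the centered Gaussian law of covariance $n^{-1}I$. By
Lemma~\ref{lem-Sigma}\,(i) and Theorem~\ref{thm-expl}\,(i), $\Phi(\mu_n)$ is
$4d$-unimodal. Since $\Phi(\mu_n)\to\Phi(\mu)$, Lemma~\ref{lem-crit}\,(ii)
completes the proof. \qed

\begin{rem}
The term $1-\ka$ in \eqref{eq-v} dilates the large jumps, at a cost of at most
$\ell d$. The term containing $w$ moves the remaining sum, and it produces an
error of the order of $\sum_ip_iu_i^2$. This error is unbounded on
configurations for which $H$ is almost singular. The last term in \eqref{eq-v}
produces the gain $\tau/3$ in \eqref{eq-D1}, which absorbs the error by
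\eqref{eq-Q}.
\end{rem}

%%%%%%%%%%%%%%%%% Section 4 %%%%%%%%%%%%%%%%%
\section{A Harnack inequality for stable processes}

Let $\{X_t\}$ be an $\al$-stable L\'evy process on $\rd$, $0<\al\le2$, such that
$\law(X_1)$ is not supported by a hyperplane. Then $X_t$ has a smooth density
$p_t$, and there are vectors $c_t$ with $\law(X_t)=\law(t^{1/\al}X_1+c_t)$. We
have $\law(X_1)=\Phi(\mu)$, where the Gaussian covariance matrix and the L\'evy
measure of $\mu$ are positive multiples of those of $X_1$. So
Lemma~\ref{lem-Sigma}\,(i) applies. Let $\Sg$ and $m$ be as in
Theorem~\ref{thm-expl}\,(ii), and put $m_t=t^{1/\al}m+c_t$. If the process is
symmetric, then $m_t=0$.

\begin{thm}\label{thm-Harnack}
Let $\sigma$ be a finite measure on $\rd$, and let
\[
U(t,x)=\int_{\rd}p_t(m_t+x-\xi)\,\sigma(d\xi).
\]
Then, for all $t>0$ and $x\in\rd$,
\begin{equation}\label{eq-LY}
\tfrac13\,t^{1/\al}\big|\Sg^{1/2}\nabla U\big|\le\al t\,\partial_tU+5d\,U .
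\end{equation}
Moreover, if $0<s<t$ and
$|\Sg^{-1/2}(x'-x)|\le\frac13(t^{1/\al}-s^{1/\al})$, then
\begin{equation}\label{eq-Harnack}
U(s,x)\le(t/s)^{5d/\al}\,U(t,x').
\end{equation}
\end{thm}

\begin{proof}
Let $|\Sg^{-1/2}y|\le1/3$. The law of $X_t-m_t-t^{1/\al}y$ is that of
$t^{1/\al}(X_1-m-y)$. By Theorem~\ref{thm-expl}\,(ii) and \eqref{eq-def}, the
function $t\mapsto t^{5d/\al}p_t(m_t+t^{1/\al}y+x)$ is nondecreasing for every
$x$. Integrating against $\sigma$, we see that
$t\mapsto t^{5d/\al}U(t,x+t^{1/\al}y)$ is nondecreasing. This is
\eqref{eq-Harnack}. Fourier inversion shows that $U$ is smooth.
Differentiating in $t$ gives
$5d\,U+\al t\,\partial_tU+t^{1/\al}\la y,\nabla U\ra\ge0$, and optimizing over
$y$ gives \eqref{eq-LY}.
\end{proof}

\begin{rem}
Inequality \eqref{eq-LY} is an analogue of the gradient estimate of Li and Yau
\cite{LY86}. Inequalities of Li--Yau type for the fractional Laplacian were
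obtained by Weber and Zacher \cite{WZ23}. In Theorem~\ref{thm-Harnack} the
spectral measure may be singular or one-sided. It enters only through the
normalizations $m_t$ and $\Sg$, and the constants do not depend on it.
\end{rem}

%%%%%%%%%%%%%%%%% Section 5 %%%%%%%%%%%%%%%%%
\section{The least index and the logarithmic Brunn--Minkowski inequality}

Let $\bt(d)$ be the least $\bt$ such that every member of $L(\rd)$ is
$\bt$-unimodal. By Lemma~\ref{lem-crit}\,(ii), the infimum is attained.

\begin{prop}\label{prop-least}
$(i)$ We have $d\le\bt(d)\le4d$ and $\bt(d+d')\ge\bt(d)+\bt(d')$. Hence
$\bt(d)/d$ converges to a constant in $[1,4]$, which equals $1$ if and only if
$\bt(d)=d$ for every $d$.\\
$(ii)$ For all $\al,\bt>0$, there is a distribution in $E_\al(\R^1)$ which is
not $\bt$-unimodal about any point.
\end{prop}

\begin{proof}
(i) If a distribution has a positive smooth density $f$, then by
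\eqref{eq-crit} its least index is
\[
d+\inf_m\sup_x\la x-m,\nabla\log f(x)\ra .
\]
This is at least $d$, and it is additive under products of distributions. Such
distributions are dense in $L(\rd)$, by convolution with Gaussian laws. By
Lemma~\ref{lem-crit}\,(ii), $\bt(d)$ is the supremum of their least indices.
This proves the lower bound and the superadditivity. The upper bound is
Theorem~\ref{thm-main}, and Fekete's lemma gives
$\lim_d\bt(d)/d=\sup_d\bt(d)/d$.

(ii) Let $\{Z_t\}$ be the compound Poisson process with L\'evy measure
$x^{\al-1}e^{-x^\al}dx$ on $(0,\infty)$. Then $\law(Z_t)\in E_\al(\R^1)$
\cite{ALM09}. Suppose that $\law(Z_t)$ is $\bt$-unimodal. It has an atom at $0$,
so the center is $0$; otherwise \eqref{eq-def} would give uncountably many
atoms. With $c=EZ_1$ we get
$P(Z_t\le ct/2)\ge4^{-\bt}P(Z_t\le2ct)$. For large $t$ this contradicts the law
of large numbers.
\end{proof}

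B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ12} conjectured the following
logarithmic Brunn--Minkowski inequality. If $K_0$ and $K_1$ are origin-symmetric
convex bodies in $\R^k$ with support functions $h_0$ and $h_1$, and
$0<\lambda<1$, then
\begin{multline}\label{eq-logBM}
\vol\{u:\la a,u\ra\le h_0(a)^{1-\lambda}h_1(a)^{\lambda}\text{ for all }a\in\R^k\}\\
\ge\vol(K_0)^{1-\lambda}\vol(K_1)^{\lambda}.
\end{multline}
We neither use nor prove \eqref{eq-logBM}. The next theorem shows that any proof
of $\bt(d)=(1+o(1))d$ would also prove it.

\begin{thm}\label{thm-BM}
Suppose that, for every $d$, every distribution in $T(\rd)$ is $d$-unimodal.
Then \eqref{eq-logBM} holds in every dimension.
\end{thm}

\begin{proof}
\emph{Step 1} (Reduction). The case $k=1$ is trivial, so let $k\ge2$. Let
$a_1,\dots,a_N$ be nonzero, pairwise non-parallel vectors spanning $\R^k$. For
$R\in(0,\infty)^N$ put
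\[
V(R)=\vol\{u:|\la a_j,u\ra|\le R_j/2,\ j=1,\dots,N\}.
\]
It is enough to show that $P(t)=\log V(e^{t_1},\dots,e^{t_N})$ is concave, since
\eqref{eq-logBM} then follows by letting the $a_j$ run through a dense set of
directions. The function $V$ is $C^1$, its partial derivatives being multiples
of facet areas, and it is a polynomial on each of finitely many polyhedral
cones. So it is enough to show that $\nabla^2P\preceq0$ at points where $V$ is
locally a polynomial.

Suppose that $\nabla^2P$ has a positive eigenvalue at such a point $R^0$. Choose
$c>0$ so that $\nabla^2P-c\,{\rm diag}(R^0)$ is nonsingular there and still has a
positive eigenvalue. Then choose real numbers $\eta_j$ so that $R^0$ is a
critical point of
\[
g(R)=V(R)\prod_{j=1}^NR_j^{-\eta_j}e^{-cR_j}.
\]
The matrix $\nabla^2g(R^0)$ is nonsingular and has a positive eigenvalue.

We shall use the following bound. Each $j$ belongs to a set $J$ for which
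$\{a_i:i\in J\}$ is a basis, and for such a set
\begin{equation}\label{eq-multi}
\int_{\R^k}\prod_{i=1}^N|f_i(\la a_i,u\ra)|\,du
\le C\prod_{i\in J}\|f_i\|_1\prod_{i\notin J}\|f_i\|_\infty .
\end{equation}

\emph{Step 2} (A bivariate gamma convolution). Let $n$ be large,
$\ep=n^{-1/2}$ and $\delta_j=\eta_j/n$. Take independent gamma variables
$\xi_1,\xi_2,\xi_3$ with shapes $1-\ep$, $\ep$, $1-\delta_j$ and rates
$n^{-2}$, $n^{-2}+c/n$, $c/n$. On $(0,\infty)^2$, the pair
$(\xi_1+\xi_2,\xi_2+\xi_3)$ has a density proportional to
\[
f_{n,j}(x,R)=e^{-x/n^2-cR/n}R^{-\delta_j}\psi(x/R),\qquad
\psi(s)=E\big[(1-sB)^{-\delta_j};\,sB<1\big],
\]
where $B$ has the beta distribution with parameters $\ep$ and $1-\ep$. We put
$f_{n,j}(x,R)=0$ for $x\le0$. For $0<s\le1$, the value $\psi(s)$ lies between
$1$ and
\[
\psi(1)=\frac{\Gamma(1-\ep-\delta_j)}{\Gamma(1-\ep)\Gamma(1-\delta_j)}
=1+O(\ep/n).
\]
For $s>1$, replacing $sB$ by a new variable of integration shows that
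$\psi(s)\le s^{-\ep}\psi(1)$. Hence $f_{n,j}(\cdot,R)^n$ is bounded uniformly in
$n$, and
\begin{equation}\label{eq-conv}
f_{n,j}(\cdot,R)^n\longrightarrow R^{-\eta_j}e^{-cR}\,\mathbf 1_{(0,R)}
\quad\text{in }L^1(\R).
\end{equation}
Both statements hold locally uniformly in $R>0$.

\emph{Step 3} (A distribution in the Thorin class). For $j\le N$ and $l\le n$,
take independent pairs with densities proportional to $f_{n,j}$. Keep their
second coordinates. Project the vector of their first coordinates onto the
orthogonal complement of $\{(\la a_j,u\ra)_{j,l}:u\in\R^k\}$. The resulting
vector is a linear image of independent gamma variables, so its law is in
$T(\rd)$ with $d=2nN-k$. Its density is proportional to
\[
\int_{\R^k}\prod_{j,l}f_{n,j}\big(y_{j,l}+\la a_j,u\ra,R_{j,l}\big)\,du .
\]
By \eqref{eq-multi}, this function is continuous where all $R_{j,l}>0$.

By assumption, the law is $d$-unimodal. Its centers lie in its support and form
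a convex set which is invariant under permutations of the index $l$. So there is
a center whose coordinates do not depend on $l$. Let $m_n\in[0,\infty)^N$ be its
$R$-component. The density does not decrease along segments leading to this
center. We restrict it to points whose coordinates do not depend on $l$, and
take the supremum over $y$. It follows that
\[
g_n(R)=\sup_{y\in\R^N}\int_{\R^k}\prod_jf_{n,j}\big(y_j+\la a_j,u\ra,R_j\big)^n\,du
\]
satisfies $g_n(m_n+s(R-m_n))\ge g_n(R)$ for $0<s<1$. Thus
$\la m_n-R,\nabla g_n\ra\ge0$ on $(0,\infty)^N$ in the sense of distributions.

\emph{Step 4} (Passage to the limit). If $D$ is the set
$\{u:0<y_j+\la a_j,u\ra<R_j,\ j\le N\}$, then $\frac12(D-D)$ lies in the set
defining $V(R)$. By the Brunn--Minkowski inequality, the supremum of $\vol(D)$
over $y$ is $V(R)$. So \eqref{eq-multi} and \eqref{eq-conv} show that
$g_n\to g$ locally uniformly. Let $(\theta,m)$ be a limit point of the unit
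vectors $(1,m_n)/|(1,m_n)|$. Then
\[
\la m-\theta R,\nabla g(R)\ra\ge0\quad\text{near }R^0 .
\]
The left side vanishes at $R^0$, so its gradient $\nabla^2g(R^0)(m-\theta R^0)$
vanishes too. Hence $m=\theta R^0$ and $\theta>0$. But then
$\la R^0-R,\nabla g(R)\ra\ge0$ near $R^0$, which forces
$\nabla^2g(R^0)\preceq0$. This is a contradiction.
\end{proof}

\begin{rem}
The classes $E_\al$ and $N_\al$ of \cite{ALM09} thus behave in opposite ways.
The least index is unbounded on $E_\al(\R^1)$, whereas one further application
of $\Phi$ bounds it by four times the dimension, for every $\al$. Whether
$\bt(d)=d$ for $d\ge2$ remains open.
\end{rem}

\end{document}
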